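\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\title[Boundary representations and von Neumann algebras]{Boundary Representations and von Neumann Algebras of Locally Compact Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the Patterson--Sullivan representations of non-amenable, non-unimodular locally compact hyperbolic groups, answering a question of Glasner. They are never irreducible and do not depend on the metric: all are equivalent to a single central summand of the regular representation, which generates a full factor of type III. Irreducibility and the classification of metrics are restored, for every non-amenable hyperbolic group, if Patterson's construction is carried out with right Haar measure. We also prove that the von Neumann algebra of any hyperbolic group without a cocompact amenable subgroup has a canonical summand which is a full non-amenable factor. It follows that for non-amenable hyperbolic groups without compact normal subgroups, amenability of the group von Neumann algebra is equivalent to the type I property.
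\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Left and right boundary representations}

A compactly generated locally compact group is hyperbolic when its word metrics are Gromov hyperbolic. Besides the discrete hyperbolic groups, this class contains the rank one simple Lie groups with finite center and all closed cocompact groups of automorphisms of locally finite trees. Throughout the paper $G$ is a \emph{second countable, non-amenable} hyperbolic group with modular function $\Delta$. We write $\D(G)$ for the set of left invariant, Borel, hyperbolic metrics on $G$ that are quasi-isometric to a word metric.

Let $d\in\D(G)$ have critical exponent $h$. Applying Patterson's construction to left Haar measure, Glasner \cite{Gl23} obtained a probability measure $\mu$ on $\partial G$ satisfying the case $s=0$ of
\begin{equation}\label{conformal}
\frac{dg_*\mu}{d\mu}(\xi)\asymp \Delta(g)^{s}\,e^{-h(|g|-2(g,\xi))}.
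\end{equation}
Here $|g|=d(1,g)$ and $(\cdot,\cdot)$ is the Gromov product. Right Haar measure leads to the case $s=1$. We call these the \textbf{left} and \textbf{right Patterson--Sullivan measures}. The associated Koopman representations on $L^2(\mu)$,
$$[\pi(g)\phi](\xi)=\sqrt{\frac{dg_*\mu}{d\mu}(\xi)}\;\phi(g^{-1}\xi),$$
are the \textbf{left} and \textbf{right boundary representations}.

When $G$ is unimodular the two notions agree. In that case Glasner proved that $\pi$ is irreducible and that its equivalence class determines $d$ up to rough similarity, extending work of Bader and Muchnik \cite{BM11} and of Garncarek \cite{Ga14} on discrete groups. He asked whether non-amenability is enough for these conclusions \cite[Section~1.4]{Gl23}. Our first main theorem shows that both fail for every non-unimodular $G$, and identifies the representation. For such $G$, put $\theta=1$ if $\Delta(G)$ is dense in $\R_{>0}$. Otherwise define $\theta\in(0,1)$ by $\Delta(G)=\theta^\Z$.

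\begin{theorem}\label{main left}
Suppose that $G$ is not unimodular. There is a minimal central projection $z_0$ of the group von Neumann algebra $L(G)$ such that, for every $d\in\D(G)$, the left boundary representation is unitarily equivalent to the restriction of the regular representation to $z_0L^2(G)$. It generates a full factor of type $\mathrm{III}_\theta$. In particular it is independent of $d$ and has no irreducible subrepresentation.
\end{theorem}

Our second main theorem shows that the unimodular theory does extend, provided one uses the other Haar measure.

\begin{theorem}\label{main right}
For every $d\in\D(G)$ the right boundary representation is irreducible. The right boundary representations of $d_1,d_2\in\D(G)$ are unitarily equivalent if and only if $d_1$ and $d_2$ are roughly similar, meaning that $d_2-Ld_1$ is bounded for some $L>0$.
\end{theorem}

Theorem \ref{main right} contains \cite[Theorems~1.1 and 1.2]{Gl23}. Its proof does not use ergodicity on pairs of boundary points.

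\subsection{Hyperbolic groups with amenable von Neumann algebra}

The projection $z_0$ comes from a theorem which applies to unimodular groups as well.

\begin{theorem}\label{main factor}
Suppose that $G$ has no cocompact amenable subgroup. Then $L(G)$ has a unique minimal central projection $z_0$ whose range contains a non-zero non-negative function. The factor $z_0L(G)$ is full and non-amenable. It is of type $\mathrm{II}$ if $G$ is unimodular, and of type $\mathrm{III}_\theta$ otherwise.
\end{theorem}

We call $z_0L(G)$ the \textbf{principal factor}. The hypothesis of Theorem \ref{main factor} is automatic when $G$ is not unimodular \cite{CCMT15}.

Caprace, Kalantar and Monod \cite{CKM23} proved that a type I hyperbolic group with a uniform lattice has a cocompact amenable subgroup, and Glasner replaced the lattice by unimodularity. Theorem \ref{main factor} needs neither assumption, and weakens type I to amenability of $L(G)$. For groups acting minimally on trees, Houdayer and Raum \cite{HR19} had shown that amenability of $L(G)$ forces local $2$-transitivity. Combining Theorem \ref{main factor} with the solution of Nebbia's conjecture by Houdayer and Morando \cite{HM26}, we obtain the sharp statement.

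\begin{corollary}\label{equivalences}
Suppose that $G$ has no non-trivial compact normal subgroup. The following are equivalent:
\begin{enumerate}
\item $G$ is of type I.
\item $C^*_r(G)$ is nuclear.
\item $L(G)$ is amenable.
\item $G$ has a cocompact amenable subgroup.
\item $G$ acts $2$-transitively on $\partial G$.
\end{enumerate}
\end{corollary}

\subsection{Oriented trees}

The following test case was singled out in \cite{Gl23}.

\begin{example}
Orient a regular tree $T$ so that every vertex has $k$ incoming and $l$ outgoing edges, where $2\le k<l$. Let $G$ be the group of orientation preserving automorphisms, so that $\Delta(G)=(k/l)^\Z$. The standard measure on $\partial T$ is the left Patterson--Sullivan measure of the tree metric. Its Koopman representation is therefore contained in the regular representation and generates a full factor of type $\mathrm{III}_{k/l}$. The right Patterson--Sullivan measure gives the shadow of a vertex $x$ a mass comparable to $\vol(G_x)(k+l-1)^{-|x|}$, and its Koopman representation is irreducible.
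\end{example}

The standard measure is also the harmonic measure of the simple random walk on $T$, which lifts to a compactly supported, absolutely continuous random walk on $G$. So the conjecture of Bader and Muchnik \cite{BM11} on Koopman representations of random walk boundaries fails in this example. Counterexamples among solvable groups were already known \cite{BHO23}.

\subsection{Structure of the paper}

Section \ref{prelims} collects the results we quote. Section \ref{measures} treats left and right Patterson--Sullivan measures together. Section \ref{growth} shows that the matrix coefficients of a left boundary representation become square integrable after tilting by a power of $\Delta$. A comparable gain from tilting underlies Hutchcroft's work on percolation \cite{Hu20}.

Sections \ref{irreducibility} and \ref{rough} prove Theorem \ref{main right}. The averaging over annuli there comes from \cite{BM11,Ga14,Gl23}. The new tool is Lemma \ref{locality}, which says that a self-intertwiner is scalar once it respects one gap in the support of one non-negative function.

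Sections \ref{operators} and \ref{principal} prove Theorem \ref{main factor} by finding a spectral gap for $G\times G$ on $L^2(G)$. We adapt Haagerup's inequality \cite{Ha79} and play it against exponential growth of double cosets, much as Jolissaint \cite{Jo90} plays rapid decay against the growth of an amenable group. The estimate at infinity is a rough form of the Akemann--Ostrand property \cite{AO75,Sk88}; see \cite{BDV18} for related results on locally compact groups. Section \ref{left} proves Theorem \ref{main left}. It uses this gap to produce functions to which Lemma \ref{locality} applies.

\section{Preliminaries}\label{prelims}

\subsection{Notation and conventions}

As in \cite{Ga14,Gl23}, $f\lesssim f'$ means $f\le f'+C$, and $f\prec f'$ means $f\le Cf'$, for some constant $C$. The two-sided versions are $\approx$ and $\asymp$. Left Haar measure is denoted $dg$ or $\vol$. We normalize $\Delta$ by $\int f(g^{-1})\,dg=\int f(g)\Delta(g)^{-1}dg$, so that $\Delta^{-1}dg$ is a right Haar measure.

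\subsection{Locally compact hyperbolic groups}

We recall some facts from \cite[Section~2]{Gl23}. Every $d\in\D(G)$ is roughly geodesic, and all these metrics define the same compactification $\bar G=G\cup\partial G$. The boundary is infinite and $G$ acts minimally on it. Two subsets of $\bar G$ with disjoint closures have bounded mutual Gromov products, and
\begin{equation}\label{contraction}
(g,g\xi)\approx |g|-(g^{-1},\xi).
\end{equation}
Fix a visual metric $d_\varepsilon(\xi,\zeta)\asymp e^{-\varepsilon(\xi,\zeta)}$, and let $\B(\xi,R)$ be the ball of radius $e^{-\varepsilon R}$ about $\xi$. Annuli and shadows are defined by
$$A_R=\{g: R-\alpha<|g|<R+\alpha\},\qquad \Sigma(g)=\{\xi\in\partial G:(g,\xi)>|g|-\sigma\},$$
where $\alpha$ and $\sigma$ are fixed and as large as needed. The following estimates are proved in \cite{Gl23} without assuming unimodularity.

\begin{lemma}[{\cite[Theorem~4.1 and Lemmas~3.5, 4.2, 5.2]{Gl23}}]\label{quoted}
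Uniformly in $R$, $t\ge0$, $\xi$ and $g$:
\begin{enumerate}
\item $\vol(A_R)\asymp e^{hR}$.
\item $\vol\{g\in A_R:\xi\in\Sigma(g)\}\asymp1$.
\item $\vol\{g\in A_R:(g,\xi)>t\}\prec e^{h(R-t)}$.
\item If $\pi$ is the left boundary representation, then
$$\Xi(g):=\langle\pi(g)\one,\one\rangle\prec(1+|g|)e^{-h|g|/2}.$$
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Proposition~5.10, Theorems~D and 8.1]{CCMT15}}]\label{structure}
Let $W$ be the maximal compact normal subgroup of $G$. Having a cocompact amenable subgroup, being transitive on $\partial G$, and being $2$-transitive on $\partial G$ are equivalent conditions on $G$. If they hold, then $G$ is unimodular, and $G/W$ is either a virtually connected adjoint simple Lie group of rank one or a closed group of automorphisms of a locally finite tree, acting minimally on the tree and $2$-transitively on its ends. If they fail, then $G/W$ is totally disconnected.
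\end{theorem}

\begin{lemma}\label{endpoints}
Let $O,O'\subseteq\partial G$ be non-empty and open, and let $t\in\Delta(G)$. There are $g_n\in G$ with $\Delta(g_n)=t$ such that $g_n$ converges to a point of $O$ and $g_n^{-1}$ converges to a point of $O'$.
\end{lemma}

\begin{proof}
Since $G$ is not amenable, $\ker\Delta$ is not compact. Its limit set is closed, non-empty and $G$-invariant, so it is $\partial G$. By \eqref{contraction}, a closed $\ker\Delta$-invariant subset of $\partial G$ with at least two points contains the limit set. If $\ker\Delta$ fixed a boundary point, then by normality and minimality it would fix all of them, and any pair of points would contradict the previous sentence. Hence $\ker\Delta$ acts minimally on $\partial G$.

Choose $x_n\in\ker\Delta$ with $x_n\to\xi\in\partial G$ and $x_n^{-1}\to\xi'$. Choose $b\in\Delta^{-1}(t)$ and $b'\in\ker\Delta$ with $b\xi\in O$ and $b'\xi'\in O'$. Then $g_n=bx_nb'^{-1}$ is as required.
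\end{proof}

\subsection{Group von Neumann algebras}\label{vN}

Let $[\lambda(g)u](x)=u(g^{-1}x)$ and $[\rho(g)u](x)=\Delta(g)^{1/2}u(xg)$ be the regular representations, and put $\beta(g,g')=\lambda(g)\rho(g')$. Write $M=L(G)=\lambda(G)''$. We use the following standard facts; general references are \cite{Ta,Co76}.

\begin{enumerate}
\item The commutant $M'$ is $\rho(G)''$. The modular operator of the Plancherel weight is multiplication by $\Delta$, and it commutes with the center of $M$. The modular group is $\sigma_t(\lambda(g))=\Delta(g)^{it}\lambda(g)$.
\item If a factor $M_0$ is amenable, then the multiplication map on the algebraic tensor product $M_0\odot M_0'$ is contractive for the minimal norm.
\item Let $T(M_0)=\{t:\sigma_t\text{ is inner}\}$. This group is $\R$ for a semifinite factor, $\frac{2\pi}{\log\theta}\Z$ for a factor of type $\mathrm{III}_\theta$ with $0<\theta<1$, and $\{0\}$ for a factor of type $\mathrm{III}_1$ \cite{Co73}.
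\item A factor with separable predual is full if its bounded centralizing sequences are trivial. A full factor is not of type $\mathrm{III}_0$ \cite{Co74}.
\item Any two unital normal representations of a type III factor on separable Hilbert spaces are unitarily equivalent.
\end{enumerate}

\section{Left and Right Patterson--Sullivan Measures}\label{measures}

\begin{definition}
Let $d\in\D(G)$ and $s\in\{0,1\}$. A Patterson--Sullivan measure for $(d,s)$ is a quasi-invariant probability measure on $\partial G$ satisfying \eqref{conformal} almost everywhere, with constants independent of $g$. Its \textbf{weight} is $m(g)=\Delta(g)^{-s}e^{-h|g|}$.
\end{definition}

\begin{lemma}\label{shadow}
Patterson--Sullivan measures exist for every $(d,s)$. Any such measure $\mu$ satisfies
$$\mu(\Sigma(g))\asymp m(g),\qquad \mu(\B(\xi,R))\asymp m(\gamma(R)),$$
where $\gamma$ is a roughly geodesic ray from $1$ to $\xi$. In particular $\mu$ is doubling.
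\end{lemma}

\begin{proof}
For $s=0$, existence is \cite[Theorem~3.3]{Gl23}. For $s=1$, put
$$\mathcal P(t)=\int e^{-t|x|}\Delta(x)^{-1}dx=\int e^{-t|x|}dx .$$
By Lemma \ref{quoted}(1), this is finite for $t>h$ and tends to infinity as $t\searrow h$. The probability measures $\mu_t=\mathcal P(t)^{-1}e^{-t|x|}\Delta(x)^{-1}dx$ on $\bar G$ satisfy
$$\frac{dg_*\mu_t}{d\mu_t}(x)=\Delta(g)e^{-t(|g|-2(g,x))}.$$
A weak-$*$ limit point as $t\searrow h$ is carried by $\partial G$. It satisfies \eqref{conformal}, because $(g,x)\approx(g,\xi)$ for all $x$ in a neighborhood of $\xi$.

By minimality $\mu$ has full support. By \eqref{contraction}, the complement of $g^{-1}\Sigma(g)$ has diameter $\prec e^{-\varepsilon\sigma}$. For large $\sigma$ it therefore misses one of two fixed disjoint closed balls. Thus
$$1\asymp g_*\mu(\Sigma(g))\asymp m(g)^{-1}\mu(\Sigma(g)).$$
Finally $\Sigma(\gamma(R+C))\subseteq\B(\xi,R)\subseteq\Sigma(\gamma(R))$ for a constant $C$, and $m(g)\asymp m(g')$ whenever $d(g,g')\approx0$.
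\end{proof}

Hence the differentiation theorems for doubling measures apply \cite[Section~3.4]{HKST15}. For $\psi\in L^2(\mu)$, the mean of $|\psi-\psi(\xi)|^2$ over $\B(\xi,R)$ tends to $0$ for almost every $\xi$; we call such $\xi$ a Lebesgue point of $\psi$. Also, if $\nu$ is a finite measure singular to $\mu$, then $\nu(\B(\xi,R))/\mu(\B(\xi,R))\to0$ for $\mu$-almost every $\xi$.

\begin{lemma}\label{zoom}
Let $\mu$ be a Patterson--Sullivan measure, $Y\subsetneq\partial G$ a closed set and $\xi\in\partial G$. There are $g_n\in G$ and balls $\B_n$ centered at $\xi$, with radii tending to $0$, such that the closure of $\{g_n^{-1}\}$ misses $Y$, $g_nY\subseteq\B_n$, and, uniformly in $n$,
$$\frac{d(g_n^{-1})_*\mu}{d\mu}\asymp m(g_n)\asymp\mu(\B_n)\quad\text{on }Y.$$
If $\xi$ is a density point of a Borel set $E$, then $\mu(Y\setminus g_n^{-1}E)\to0$.
\end{lemma}

\begin{proof}
Choose an open set $V\subseteq\bar G$ that meets $\partial G$ and whose closure misses $Y$. By minimality, finitely many translates $aV$ cover $\partial G$, and so they cover all but a bounded part of $G$. Let $\gamma$ be a roughly geodesic ray from $1$ to $\xi$. For large $n$, choose one of these elements $a$ with $\gamma(n)^{-1}\in aV$, and put $g_n=\gamma(n)a$.

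Then $g_n^{-1}\in V$, so $(g_n^{-1},\zeta)\approx0$ for $\zeta\in Y$. This gives the estimate on the derivative. By \eqref{contraction} it also gives $(g_n\zeta,\xi)\gtrsim n$, so we may take $\B_n=\B(\xi,n-C)$. Lastly,
$$\mu(Y\setminus g_n^{-1}E)\prec\mu(\B_n\setminus E)/\mu(\B_n).\qedhere$$
\end{proof}

\begin{lemma}\label{rigidity}
Patterson--Sullivan measures are ergodic. Let $\mu,\mu'$ be Patterson--Sullivan measures for $(d,s)$ and $(d',s')$, with weights $m,m'$. If they are not mutually singular, then they are equivalent and $m\asymp m'$.
\end{lemma}

\begin{proof}
Fix a closed set $Y\subsetneq\partial G$ with non-empty interior. Finitely many translates of $Y$ cover $\partial G$. By Lemma \ref{zoom}, an invariant set of positive measure contains almost all of $Y$, so it is conull. This proves ergodicity, and hence that $\mu$ and $\mu'$ are equivalent.

Put $f=d\mu'/d\mu$. For each $g$, almost everywhere,
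\begin{equation}\label{chain}
\frac{d(g^{-1})_*\mu'}{d\mu'}(\zeta)=\frac{f(g\zeta)}{f(\zeta)}\,\frac{d(g^{-1})_*\mu}{d\mu}(\zeta).
\end{equation}
Choose a set $E$ of positive measure on which $f\asymp1$, and apply Lemma \ref{zoom} at a density point of $E$. The derivative of $\mu'$ is $\asymp m'(g_n)$ on $Y$, since the closure of $\{g_n^{-1}\}$ misses $Y$. So \eqref{chain} gives $f\asymp m(g_n)/m'(g_n)$ on $Y\cap g_n^{-1}E$. Almost every pair of points of $Y$ lies in one of these sets. Hence $f\asymp1$ on $Y$, and by \eqref{chain} also on $\partial G$.

The two derivatives in \eqref{chain} are therefore comparable, uniformly in $g$. Their essential infima are $\asymp m'(g)$ and $\asymp m(g)$, because $(g^{-1},\cdot)\approx0$ on one of two fixed disjoint closed balls.
\end{proof}

Two Patterson--Sullivan measures for the same $(d,s)$ give comparable mass to all balls, so they are not singular. The measure class and the boundary representation thus depend only on $(d,s)$.

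\section{A Growth Estimate}\label{growth}

Lemma \ref{quoted} just fails to put $\Xi$ in $L^2$ of either Haar measure. For their geometric mean there is room to spare.

\begin{theorem}\label{tilted}
If $G$ is not unimodular, then $Z_R=e^{-hR}\int_{A_R}\Delta(g)^{-1/2}dg$ decays exponentially in $R$. Consequently
$$\int_G\Xi(g)^2\Delta(g)^{-1/2}dg<\infty .$$
\end{theorem}

\begin{proof}
Let $\mu,\mu'$ be the left and right Patterson--Sullivan measures of $d$. The ratio of their weights is the unbounded function $\Delta$, so they are singular by Lemma \ref{rigidity}. By Lemma \ref{shadow},
$$Z_R\asymp\int_{A_R}\sqrt{\mu(\Sigma(g))\,\mu'(\Sigma(g))}\,dg .$$
Given $\tau>0$, choose a compact set $Y$ and an open set $O\supseteq Y$ with $\mu'(Y)>1-\tau$ and $\mu(O)<\tau$. For large $R$, the shadow of each $g\in A_R$ is contained in $O$ or is disjoint from $Y$. By the Cauchy--Schwarz inequality and Lemma \ref{quoted}(2), these two kinds of elements contribute $\prec\mu(O)^{1/2}$ and $\prec\mu'(\partial G\setminus Y)^{1/2}$ respectively. Hence $Z_R\to0$.

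Next let $g\in A_{R+R'}$, and take the point at time $R+\frac12(|g|-R-R')$ on a rough geodesic from $1$ to $g$. Since $\alpha$ is large, every $a$ in a ball of fixed positive volume around that point satisfies $a\in A_R$ and $a^{-1}g\in A_{R'}$. So $\one_{A_{R+R'}}\prec\one_{A_R}*\one_{A_{R'}}$. Integrating against the character $\Delta^{-1/2}$ gives $Z_{R+R'}\le CZ_RZ_{R'}$. As $CZ_R<1$ for some $R$, the decay is exponential. By Lemma \ref{quoted}(4), the integral in the statement is $\prec\sum_{R\ge1}R^2Z_R$.
\end{proof}

\section{Irreducibility of Right Boundary Representations}\label{irreducibility}

The next lemma is used for both left and right representations.

\begin{lemma}\label{locality}
Let $\mu$ be a Patterson--Sullivan measure with Koopman representation $\pi$. Let $\phi\in L^2(\mu)$ be non-negative and non-zero, and suppose that it vanishes on a non-empty open set $O$. Then:
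\begin{enumerate}
\item $\phi$ is a cyclic vector.
\item If $J\in\pi(G)'$ and $J\phi$ also vanishes on $O$, then $J$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=\partial G\setminus O$. Given $\xi$, take $g_n$ and $\B_n$ from Lemma \ref{zoom}. For $\phi'\in L^2(Y)$ define
$$I_n(\phi')=\mu(\B_n)^{-1/2}\int\pi(g_n)\phi'\,d\mu=\mu(\B_n)^{-1/2}\int\phi'\sqrt{\frac{d(g_n^{-1})_*\mu}{d\mu}}\,d\mu .$$
Then $I_n(\phi)\asymp1$. The function $\pi(g_n)\phi'$ has norm $\|\phi'\|_2$ and is supported in $\B_n$. If $\xi$ is a Lebesgue point of $\psi\in L^2(\mu)$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{evaluation}
\mu(\B_n)^{-1/2}\langle\pi(g_n)\phi',\psi\rangle=I_n(\phi')\,\overline{\psi(\xi)}+o(1).
\end{equation}
If $\psi$ is orthogonal to $\pi(G)\phi$, it follows that $\psi(\xi)=0$. This proves (1).

For (2), apply \eqref{evaluation} to both sides of $\langle\pi(g_n)J\phi,\psi\rangle=\langle\pi(g_n)\phi,J^*\psi\rangle$. For almost every $\xi$ we obtain
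$$\overline{(J^*\psi)(\xi)}=\lim_{n\to\infty}\frac{I_n(J\phi)}{I_n(\phi)}\,\overline{\psi(\xi)} .$$
Comparison with the case $\psi=\one$ shows that $J^*\psi=(J^*\one)\psi$. So $J^*$ is a multiplication operator. It commutes with $\pi(G)$, and so it is a scalar by ergodicity.
\end{proof}

For the rest of this section, $\mu$ is a right Patterson--Sullivan measure. Fix a closed neighborhood $D\subseteq\bar G$ of a boundary point such that $Y=D\cap\partial G\ne\partial G$. For $R\ge1$ define
$$f_R=R^{-1}e^{-hR/2}\Delta^{-1/2}\one_{A_R},\qquad f_R^D=f_R\one_D .$$

\begin{lemma}\label{localized}
The operators $\pi(f_R^D)$ are uniformly bounded. Any weak operator limit point $T$ as $R\to\infty$ has range in $L^2(Y)$. The function $T\one$ is non-negative, and is bounded away from $0$ on the boundary points interior to $D$.
\end{lemma}

\begin{proof}
The factor $\Delta^{-1/2}$ cancels the modular factor in $\pi(g)\one$, so
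\begin{equation}\label{at one}
[\pi(f_R^D)\one](\xi)\asymp R^{-1}e^{-hR}\int_{A_R\cap D}e^{h(g,\xi)}dg .
\end{equation}
The same formula holds for $f_R$, with $D$ omitted. By Lemma \ref{quoted}(1) and (3),
$$\int_{A_R}e^{h(g,\xi)}dg=\vol(A_R)+\int_0^{R+\alpha}he^{ht}\vol\{g\in A_R:(g,\xi)>t\}\,dt\prec Re^{hR}.$$
Thus $\pi(f_R)\one\prec1$. Since $f_R(g)=\Delta(g)^{-1}f_R(g^{-1})$, the operator $\pi(f_R)$ is self-adjoint. It preserves positivity, so the Schur test gives $\|\pi(f_R^D)\|\le\|\pi(f_R)\|\prec1$.

If $\xi\notin D$, then $(g,\xi)$ is bounded for $g\in D$, and \eqref{at one} tends to $0$. Hence $T\one$ vanishes off $Y$. So does $T\psi$ for every bounded $\psi$, because $|T\psi|\le\|\psi\|_\infty T\one$. By density the range of $T$ lies in $L^2(Y)$.

For the lower bound, let $\mu_0$ be the left Patterson--Sullivan measure, and let $0\le t\le R-C$ with $C$ large. Every $g\in A_R$ whose shadow meets $\B(\xi,t+C)$ satisfies $(g,\xi)>t$. These shadows have $\mu_0$-measure $\asymp e^{-hR}$, and the ball has $\mu_0$-measure $\asymp e^{-ht}$. Lemma \ref{quoted}(2) then gives
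$$\vol\{g\in A_R:(g,\xi)>t\}\succ e^{h(R-t)}.$$
If $\xi$ is interior to $D$, this set is contained in $D$ once $t\ge t_0(\xi)$. So \eqref{at one} is $\succ(R-C-t_0(\xi))/R$, with an implied constant independent of $\xi$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{irreducible}
Right boundary representations are irreducible.
\end{theorem}

\begin{proof}
Take $T\in\pi(G)''$ as in Lemma \ref{localized}, and let $J\in\pi(G)'$. Both $\phi=T\one$ and $J\phi=TJ\one$ vanish on $\partial G\setminus Y$. By Lemma \ref{locality}, $J$ is a scalar.
\end{proof}

\section{Rough Similarity of Metrics}\label{rough}

Let $d_1,d_2\in\D(G)$. Subscripts indicate the metric to which an object belongs, and all Patterson--Sullivan measures in this section are right ones.

\begin{theorem}\label{classification}
The following are equivalent:
\begin{enumerate}
\item $d_1$ and $d_2$ are roughly similar.
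\item $\mu_1$ and $\mu_2$ are equivalent.
\item $\pi_1$ and $\pi_2$ are unitarily equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d_2\approx Ld_1$, then $h_2=h_1/L$, so condition \eqref{conformal} is the same for both metrics. Thus (1) implies (2), which clearly implies (3).

Suppose that a unitary $U$ intertwines $\pi_1$ with $\pi_2$. Form $f_R^D$ using $d_1$, and let $T$ be a weak limit point of $\pi_1(f_R^D)$. Then $UTU^*$ is a weak limit point of $\pi_2(f_R^D)$. Locally uniformly in $\xi\in\partial G\setminus Y$, the Cauchy--Schwarz inequality gives
\begin{align*}
[\pi_2(f_R^D)\one](\xi)&\prec R^{-1}e^{-h_1R/2}\int_{A_R}e^{-h_2|g|_2/2}dg\\
&\prec R^{-1}\Big(\int_{A_R}e^{-h_2|g|_2}dg\Big)^{1/2}\prec R^{-1/2}.
\end{align*}
The last step holds because the $d_1$-annulus $A_R$ is covered by $\prec R$ annuli of $d_2$. As before, the range of $UTU^*$ lies in $L^2(Y,\mu_2)$. Hence both $\phi_1=T\one$ and $\phi_2=U\phi_1$ vanish off $Y$.

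Let $\xi$ be a boundary point interior to $D$, and take $g_n,\B_n$ from Lemma \ref{zoom} for $\mu_1$. For large $n$, the function $\phi_1$ is bounded below on $\B_n$, and each $\pi_i(g_n)\phi_i$ is supported in $\B_n$. Therefore
$$\mu_1(\B_n)^{1/2}\prec\langle\pi_1(g_n)\phi_1,\phi_1\rangle=\langle\pi_2(g_n)\phi_2,\phi_2\rangle\le\|\phi_2\|_2\Big(\int_{\B_n}|\phi_2|^2d\mu_2\Big)^{1/2}.$$
This holds at every point of a non-empty open set, so $|\phi_2|^2\mu_2$ is not singular to $\mu_1$. By Lemma \ref{rigidity} we get $m_1\asymp m_2$, that is, $h_1|g|_1\approx h_2|g|_2$.
\end{proof}

Theorems \ref{irreducible} and \ref{classification} together give Theorem \ref{main right}.

\section{Operators on $L^2(G)$}\label{operators}

From now on we assume that $G$ has no cocompact amenable subgroup. By Theorem \ref{structure}, $G$ is not transitive on $\partial G$ and has a compact open subgroup $K$. Normalize $\vol(K)=1$ and fix a Cayley--Abels graph $X$ on $G/K$. This graph is locally finite and $\delta$-hyperbolic.

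Until further notice, distances and Gromov products are measured in $X$, with $g$ standing for the vertex $gK$. The balls $B_r=\{g:|g|\le r\}$ are compact, symmetric and bi-$K$-invariant.

For every $\xi\in\partial G$ and every $r$, \emph{the closed set $B_r\xi$ is nowhere dense}. Indeed, it is a finite union of $K$-orbits. If one of them had an interior point, then some $G$-orbit would be open, and by minimality $G$ would be transitive.

\subsection{Many double cosets}

\begin{lemma}\label{words}
There are a closed $K$-invariant set $D\subseteq X\cup\partial G$ not containing $\partial G$, and elements $a_0,a_1,a_2\in G$, with the following properties.
\begin{enumerate}
\item $\Delta(a_1)=\Delta(a_2)=1$, and $\Delta(a_0)\neq1$ unless $G$ is unimodular.
\item Let $n\geq1$, let $b_1,\dots,b_n\in K\{a_0,a_1,a_2\}K$, and put $x_j=b_1\cdots b_j$ and $x_0=1$. Then $x_n\in D$ and $|x_n|\ge n$. Moreover $\{x_0,\dots,x_n\}$ is at uniformly bounded Hausdorff distance from every geodesic $[1,x_n]$.
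\item For each $N$, the $2^N$ words $a_{i_1}\cdots a_{i_N}a_0$ with $i_j\in\{1,2\}$ lie in distinct double cosets of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint $K$-invariant compact neighborhoods $D,D^-\subseteq X\cup\partial G$ of two different $K$-orbits in $\partial G$. Choose $c$ such that $(x,y)\le c$ for $x\in D$ and $y\in D^-$, and put $c'=c+2\delta$. The local-to-global principle provides $L$ with the following property. If $d(x_j,x_{j+1})\ge L$ and $(x_{j-1},x_{j+1})_{x_j}\le c$ for all $j$, then
\begin{equation}\label{straight}
d(x_0,x_n)\ge n\quad\text{and}\quad(x_0,x_n)_{x_j}\le c'\ \text{ for all }j .
\end{equation}

Put $r=2c'+2\delta$. Since the sets $B_r\xi$ are nowhere dense, there are boundary points $\xi_1,\xi_2$ interior to $D$ with $\xi_2\notin B_r\xi_1$. Choose open neighborhoods $D_i\subseteq D$ of $\xi_i$ such that $B_rD_1\cap D_2=\emptyset$, and let $D_0$ be the interior of $D$. By Lemma \ref{endpoints} we can find $a_0,a_1,a_2$ satisfying (1) and
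$$|a_i|\ge L,\qquad a_i^{-1}\in D^-,\qquad\{x:(x,a_i)\ge|a_i|-c'\}\subseteq D_i .$$

In the situation of (2) we have $b_j\in D$ and $b_j^{-1}\in D^-$. So $(x_{j-1},x_{j+1})_{x_j}=(b_j^{-1},b_{j+1})\le c$, and \eqref{straight} holds. As the steps have bounded length, this gives the claim on Hausdorff distance. It also gives $(x_n,b_1)\ge|b_1|-c'$. Thus $x_n\in kD_i\subseteq D$ when $b_1\in ka_iK$. This proves (2).

For (3), suppose that $w'K=kwK$ for two different words $w,w'$ and some $k\in K$. Let $x$ be their longest common prefix, and write $w=xy$ and $w'=xy'$. We may assume that $y$ begins with $a_1$ and $y'$ with $a_2$, so that $y\in D_1$ and $y'\in D_2$. By \eqref{straight}, both $(x,w')$ and $(kx,w')$ are at least $|x|-c'$. Since $|kx|=|x|$, hyperbolicity gives $d(x,kx)\le r$. But $x^{-1}kx$ maps the vertex $y$ to the vertex $y'$. This contradicts $B_rD_1\cap D_2=\emptyset$.
\end{proof}

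Let $S_N$ be the set of words in Lemma \ref{words}(3), and put $\Gamma_N=KS_NK$.

\subsection{Two norm estimates}

For $x,y\in G$ consider the tube $\Theta(x,y)=\{a\in G:(x,y)_a\le\kappa\}$. We fix $\kappa\ge2\delta$ so large that the three tubes of any triangle have a vertex in common. A tube lies within bounded distance of any geodesic $[x,y]$. Hence
$$\vol\Theta(1,x)\asymp1+|x|,\qquad\vol(\Theta(1,x)\cap B_n)\prec1+n .$$

The first estimate is Haagerup's inequality, restricted to elements along whose geodesics $\Delta$ stays bounded.

\begin{lemma}\label{haagerup}
If $F\in L^2(G\times G)$ is supported in $\Gamma_N\times\Gamma_N$, then $\|\lambda_{G\times G}(F)\|\prec N^3\|F\|_2$, uniformly in $N\ge1$.
\end{lemma}

\begin{proof}
We first show that $\|\lambda(f)\|\prec N^{3/2}\|f\|_2$ for $f\ge0$ supported in $\Gamma_N$. For $u,v\geq0$,
$$\langle\lambda(f)u,v\rangle\le\iiint f(g)\,u(g^{-1}x)\,v(x)\,\one_{\Theta(1,g)\cap\Theta(1,x)\cap\Theta(g,x)}(a)\,da\,dg\,dx .$$
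Substitute $g=ab$ and $x=ay$. Where the integrand is non-zero we have $|a|,|b|\le CN$. By Lemma \ref{words}(1) and (2) we also have $\Delta(a)\asymp1$ there, and hence $\Delta(b)\in[C^{-1},C]$, with $C$ independent of $N$. So the integrand is at most the product of
\begin{align*}
H_1(a,b)&=f(ab)\,\one[a\in\Theta(1,ab)],\\
H_2(a,y)&=v(ay)\,\one[a\in\Theta(1,ay),\ |a|\le CN],\\
H_3(b,y)&=u(b^{-1}y)\,\one[b^{-1}\in\Theta(1,b^{-1}y),\ |b|\le CN,\ C^{-1}\le\Delta(b)\le C].
\end{align*}
By the Cauchy--Schwarz inequality, the integral is at most $\|H_1\|_2\|H_2\|_2\|H_3\|_2$. Left invariance and the volume estimates for tubes give
$$\|H_1\|_2^2\prec N\|f\|_2^2,\qquad\|H_2\|_2^2\prec N\|v\|_2^2,\qquad\|H_3\|_2^2\prec N\|u\|_2^2 .$$
The last estimate also uses the substitution $b\mapsto b^{-1}$, whose Jacobian is bounded on the support of $H_3$. This proves the claim.

Now let $u\in L^2(G\times G)$. Minkowski's inequality and the claim in the second variable give
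$$\|(F*u)(x,\cdot)\|_2\prec N^{3/2}\int\|F(g,\cdot)\|_2\,\|u(g^{-1}x,\cdot)\|_2\,dg .$$
Applying the claim in the first variable finishes the proof.
\end{proof}

For an operator $T$ on $L^2(G)$, write $\|T\|_{\mathrm e}=\lim_{n\to\infty}\|T\one_{G\setminus B_n}\|$.

\begin{lemma}\label{essential}
There is $C_0\ge1$, depending only on $X$, such that $\|\beta(F)\|_{\mathrm e}\le C_0\|\lambda_{G\times G}(F)\|$ for every non-negative $F\in C_c(G\times G)$.
\end{lemma}

\begin{proof}
Let $\chi_x$ be the indicator function of $\Theta(1,x)$, normalized in $L^2(G)$. Define an isometry $V:L^2(G)\to L^2(G)\otimes L^2(G)$ by $Vu(x,a)=u(x)\chi_x(a)$. The change of variables $(x,a)\mapsto(a,x^{-1}a)$ shows that $\tilde\beta(g,g')=\beta(g,g')\otimes\lambda(g)$ is equivalent to the regular representation of $G\times G$. For $u,v\geq0$,
$$\langle\tilde\beta(g,g')Vu,Vv\rangle=\int[\beta(g,g')u](x)\,v(x)\,\langle\lambda(g)\chi_{g^{-1}xg'},\chi_x\rangle\,dx .$$
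Here $\lambda(g)\chi_{g^{-1}xg'}$ is the normalized indicator function of $\Theta(g,xg')$.

Let $(g,g')$ range over the support of $F$. By hyperbolicity, $\Theta(g,xg')$ contains all vertices of a geodesic $[1,x]$ except a bounded number near its ends. So for large $|x|$ the inner product in the integral is at least $C_0^{-1}$, with $C_0$ independent of $F$. If $u$ vanishes on a large enough ball, it follows that
$$\langle\beta(F)u,v\rangle\le C_0\langle\tilde\beta(F)Vu,Vv\rangle\le C_0\|\lambda_{G\times G}(F)\|\,\|u\|_2\|v\|_2 .$$
Since $\beta(F)$ preserves positivity, the lemma follows.
\end{proof}

\subsection{The spectral gap}

For $w\in S_N$ put $e_w=\vol(KwK)^{-1/2}\one_{KwK}$. Define
$$F=\sum_{w\in S_N}e_w\otimes e_w,\qquad P=\beta(F)=\sum_{w\in S_N}\lambda(e_w)\rho(e_w).$$
The $e_w$ are orthonormal by Lemma \ref{words}(3), so $\|F\|_2=2^{N/2}$. On the other hand $[\rho(e_w)\one_K](x)=\Delta(w)^{1/2}e_w(x^{-1})$, and therefore
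$$\langle P\one_K,\one_K\rangle=\sum_{w\in S_N}\Delta(w)^{1/2}\|e_w\|_2^2=2^N\Delta(a_0)^{1/2}.$$
By Lemmas \ref{haagerup} and \ref{essential}, we can fix $N$ so large that
\begin{equation}\label{gap}
\langle P\one_K,\one_K\rangle>C_0\|\lambda_{G\times G}(F)\|\ge\|P\|_{\mathrm e}.
\end{equation}

The operator $P$ preserves the bi-$K$-invariant functions and kills their orthogonal complement. Each ball contains finitely many double cosets, so $P\one_{B_n}$ has finite rank. Thus $\|P\|_{\mathrm e}$ bounds the essential norm of $P$. The same applies to $\beta(F')$ for any bi-$(K\times K)$-invariant $F'\in C_c(G\times G)$.

\section{The Principal Factor}\label{principal}

\begin{proof}[Proof of Theorem \ref{main factor}]
Put $f=\Delta^{-1/2}\one_{B_1}$ and $F'=F+F^*+\tau f\otimes f$, where $*$ is the involution of $L^1(G\times G)$ and $\tau>0$. The operator $Q=\beta(F')$ is self-adjoint. For small $\tau$, inequality \eqref{gap} and Lemma \ref{essential} give
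\begin{equation}\label{gap Q}
\|Q\|\ge2\langle P\one_K,\one_K\rangle>C_0\|\lambda_{G\times G}(F')\|\ge\|Q\|_{\mathrm e}.
\end{equation}
In the basis of normalized double cosets, $Q$ is a symmetric matrix with non-negative entries. This matrix is irreducible, because $B_1$ generates $G$. By \eqref{gap Q}, $\|Q\|$ is an isolated eigenvalue. By the Perron--Frobenius theorem it is simple, with a strictly positive unit eigenvector $\eta_0$. The rank one projection $e_0$ onto $\eta_0$ is thus a continuous function of $Q$, and lies in $C^*(M,M')$.

\smallskip\noindent\emph{The central projection.}
Let $z_0$ be the projection onto the closed span of $\beta(G\times G)\eta_0$. It commutes with $M$ and with $M'$, so it is central. A central element commutes with $e_0$, and so it acts as a scalar on $\eta_0$ and on $z_0L^2(G)$. Hence $z_0$ is minimal, and $M_0=z_0M$ is a factor. Any other minimal central projection has range orthogonal to $\eta_0$, and such a range contains no non-zero non-negative function.

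\smallskip\noindent\emph{Non-amenability.}
The function $F'$ is a finite sum of elementary tensors, and $\rho$ is equivalent to $\lambda$. If $M_0$ were amenable, we would get $\|Q\|=\|z_0Q\|\le\|\lambda_{G\times G}(F')\|$. This contradicts \eqref{gap Q}.

\smallskip\noindent\emph{Fullness.}
A bounded centralizing sequence $(x_n)$ in $M_0$ asymptotically commutes, in the strong topology, with every element of $M_0$, and it commutes with $M_0'$. So it asymptotically commutes with $e_0$. Setting $c_n=\langle x_n\eta_0,\eta_0\rangle$, we get $(x_n-c_n)\eta_0\to0$. Since $\eta_0$ is cyclic for $C^*(M_0,M_0')$, it follows that $x_n-c_n\to0$ strongly. The same holds for the adjoints, so $(x_n)$ is trivial.

\smallskip\noindent\emph{The type.}
If $G$ is unimodular, then $M_0$ is semifinite and non-amenable, hence of type II. In general we claim that
$$T(M_0)=\{t:\Delta^{it}=1\}.$$
One inclusion is clear. Conversely, suppose that a unitary $u\in M_0$ implements $\sigma_t$, and put $\eta=u\eta_0$. Since $u$ commutes with $\rho$,
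$$\|Q\|\,\eta=uQ\eta_0=\iint F'(g,g')\,\Delta(g)^{it}\beta(g,g')\eta\,dg\,dg' .$$
So $\eta$ is bi-$K$-invariant and $\|Q\|\,|\eta|\le Q|\eta|$. This forces $|\eta|=\eta_0$, with equality in the triangle inequality at every point. The function $\omega=\eta/\eta_0$ therefore satisfies
$$\omega(x)=\Delta(g)^{it}\omega(g^{-1}xg')\qquad\text{for all }g,g'\in B_1 .$$
Taking $g=1$ shows that $\omega$ is constant, and then $\Delta^{it}=1$. This proves the claim.

If $G$ is not unimodular, then $T(M_0)\ne\R$, so $M_0$ is of type III. Fullness excludes type $\mathrm{III}_0$, and the claim then identifies the type as $\mathrm{III}_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equivalences}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for all groups. Theorem \ref{main factor} gives $(3)\Rightarrow(4)$, and Theorem \ref{structure} gives $(4)\Rightarrow(5)$. Under (5), Theorem \ref{structure} leaves two cases. Virtually connected simple Lie groups are of type I, by the work of Harish-Chandra. A closed group of automorphisms of a locally finite tree, acting minimally on the tree and $2$-transitively on its ends, is of type I by the main theorem of \cite{HM26}.
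\end{proof}

\section{Left Boundary Representations}\label{left}

We now assume that $G$ is not unimodular, and keep the notation of Section \ref{operators}. Let $\HH$ be the space of bi-$K$-invariant functions in $L^2(G)$ that are supported in the open subgroup $\ker\Delta$. It is invariant under $P$, because $\Delta$ is constant on $\Gamma_N$. It is invariant under the center of $M$, because the center commutes with $\Delta$.

\subsection{Eigenvectors with small support}

We return from $Q$ to the non-self-adjoint operator $P$, whose eigenvectors see only part of the boundary.

\begin{lemma}\label{thin}
There are a subspace $\E\subseteq\HH$ and a symmetric set $\Omega\subseteq G$ such that:
\begin{enumerate}
\item $\E$ is invariant under the center of $M$, and contains a non-zero non-negative function.
\item For each $\eta\in\E$, the norm $\|\eta\one_{G\setminus B_n}\|_2$ decays exponentially in $n$.
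\item Each $\eta\in\E$ is supported in $\Omega$, and every accumulation point of $\Omega$ in $\partial G$ belongs to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the spectral radius of $P$ on $\HH$, and let $\E$ be the kernel of $P-r$ in $\HH$. Positivity and \eqref{gap} give $r\ge\langle P\one_K,\one_K\rangle>\|P\|_{\mathrm e}$. So the spectrum on the circle of radius $r$ consists of finitely many poles of the resolvent, and the corresponding Riesz projection $\Pi$ has finite rank. The spectral radius of a positive operator belongs to its spectrum, and when it is a pole it has a non-negative eigenvector \cite[Chapter~V]{Sc74}. Since the center commutes with $P$, this proves (1).

The operator $P$ changes lengths by at most some constant $l$. For $\eta\in\E$ we therefore have
$$r\,\|\eta\one_{G\setminus B_{n+l}}\|_2\le\|P\one_{G\setminus B_n}\|\,\|\eta\one_{G\setminus B_n}\|_2 .$$
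As $\|P\|_{\mathrm e}<r$, this proves (2).

Since $\Pi$ has finite rank, there is $R_0$ such that every vector in its range has the form $\Pi\eta'$ with $\eta'\in\HH$ supported in $B_{R_0}$. If $\eta=\Pi\eta'\in\E$, then $r^{-n}P^n\eta'\to\eta$. So $\eta$ is supported in the symmetric set
$$\Omega=\ker\Delta\cap\bigcup_{n\ge1}\Gamma_N^n\,B_{R_0}\,(\Gamma_N^n)^{-1}.$$

Let $y=xbx'^{-1}\in\Omega$, where $b\in B_{R_0}$ and $x,x'$ are products of $n$ elements of $\Gamma_N$. Denote their partial products by $x_j$ and $x'_j$. The constants below do not depend on $y$ or $n$. Let $q$ be a center of the triangle with vertices $1,y,x$. By Lemma \ref{words}(2), $d(q,x_j)\approx0$ for some $j$. As $d(x,yx')\le R_0$, the point $q$ is also close to a geodesic $[y,yx']$. Hence $d(q,yx'_{j'})\approx0$ for some $j'$.

Since $\Delta(y)=1$, we get $\Delta(a_0)^j\asymp\Delta(a_0)^{j'}$. Since $\Delta(a_0)\neq1$, this means $j\approx j'$. It follows that
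$$|y|\lesssim|x_j|+|x'_{j'}|\prec j+1,\qquad(y,x)\approx|q|\approx|x_j|\ge j .$$
Thus $(y,x)\to\infty$ as $y\to\infty$ in $\Omega$. Because $x\in D$ and $D$ is closed, this proves (3).
\end{proof}

\begin{lemma}\label{open sets}
There are non-empty open sets $O_1,O_2\subseteq\partial G$ such that $O_1$ is $K$-invariant, its closure misses $D$, and $(\Omega\cup K)O_1\cap O_2=\emptyset$.
\end{lemma}

\begin{proof}
Choose a non-empty $K$-invariant open set $O\subseteq\partial G$ whose closure misses $D$. For $y\in\Omega$ and $\zeta\in O$ we have $(y,\zeta)\approx0$ and $(y^{-1},\zeta)\approx0$. By \eqref{contraction}, $(y,y\zeta)\approx|y|$. So there is $R_1$ such that $yO\cap O=\emptyset$ for all $y\in\Omega\setminus B_{R_1}$.

Pick $\zeta_1\in O$. As $B_{R_1}\zeta_1$ is nowhere dense, we can pick $\zeta_2\in O\setminus B_{R_1}\zeta_1$. By compactness there are neighborhoods $O_i\subseteq O$ of $\zeta_i$ with $B_{R_1}O_1\cap O_2=\emptyset$. Finally replace $O_1$ by $KO_1$.
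\end{proof}

\subsection{Identifying the representation}

Fix $d\in\D(G)$, with left Patterson--Sullivan measure $\mu$ and left boundary representation $\pi$. Lengths, shadows and Gromov products refer to $d$ again, while $B_n$ still denotes a ball of $X$. The conclusions of the last two lemmas are unaffected, since the two metrics are quasi-isometric.

Put $\phi=\pi(\one_K)\one_{O_1}$. This function is bounded, non-negative, non-zero and $K$-fixed, and it vanishes off $O_1$. By Lemma \ref{locality} it is cyclic. Let $p=\lambda(\one_K)$, and for $x\in pMp$ write $\hat x=x\one_K\in L^2(G)$.

\begin{lemma}\label{normal}
The representation $\pi$ extends to a normal representation of $M$. For $x\in pMp$ and $\psi\in L^\infty(\mu)$,
\begin{equation}\label{pairing}
\langle\pi(x)\phi,\psi\rangle=\int\hat x(g)\,\langle\pi(g)\phi,\psi\rangle\,dg .
\end{equation}
\end{lemma}

\begin{proof}
The identity $\widehat{x^*}(g)=\Delta(g)^{-1}\overline{\hat x(g^{-1})}$ holds on the Hecke algebra $\lambda(C_c(K\backslash G/K))$, and so by weak density it holds on $pMp$. Hence $\|\Delta^{1/2}\hat x\|_2=\|\widehat{x^*}\|_2\le\|x\|$. Also $\|\hat x\|_2\le\|x\|$, so the Cauchy--Schwarz inequality gives $\|\Delta^{1/4}\hat x\|_2\le\|x\|$.

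We have $|\langle\pi(g)\phi,\psi\rangle|\le\|\phi\|_\infty\|\psi\|_\infty\Xi(g)$, and $\Delta^{-1/4}\Xi\in L^2(G)$ by Theorem \ref{tilted}. So the right hand side of \eqref{pairing} converges absolutely. As a functional on $pMp$, it is the norm limit of its truncations to balls, and is therefore normal. It agrees with the left hand side on the Hecke algebra.

Take $\psi=\phi$ and compose with $x\mapsto pxp$. This yields a normal functional on $M$ whose value at $\lambda(f)$ is $\langle\pi(f)\phi,\phi\rangle$ for all $f\in C_c(G)$. It is positive by Kaplansky's density theorem. Its GNS representation is normal, and it extends $\pi$ because $\phi$ is cyclic. Both sides of \eqref{pairing} are now normal in $x$, so they agree on $pMp$.
\end{proof}

\begin{lemma}\label{factorial}
If $z$ is central in $M$, then $\pi(z)$ is a scalar.
\end{lemma}

\begin{proof}
We first define $\pi(\eta)\phi=\int\eta(y)\pi(y)\phi\,dy$ for $\eta\in\E$. For $y\in\Omega$ and $\zeta\in O_1$ we have $(y^{-1},\zeta)\approx0$. After enlarging the shadow parameter, \eqref{conformal} and \eqref{contraction} therefore give
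$$\pi(y)\phi\prec e^{h|y|/2}\one_{\Sigma(y)}\qquad(y\in\Omega).$$
By Lemma \ref{quoted}(2) and the Cauchy--Schwarz inequality,
$$\Big\|\int_{A_R}|\eta(y)|\,\pi(y)\phi\,dy\Big\|_2^2\prec e^{hR}\int_{A_R}|\eta(y)|^2\mu(\Sigma(y))\,dy\prec\|\eta\one_{A_R}\|_2^2 .$$
These norms decay exponentially by Lemma \ref{thin}(2). So $\pi(\eta)\phi$ is well defined in $L^2(\mu)$, and it is the limit of $\pi(\eta\one_{B_n})\phi$. By Lemma \ref{open sets}, it vanishes on $O_2$.

Apply \eqref{pairing} to $x=z\lambda(\eta\one_{B_n})$, for which $\hat x=z(\eta\one_{B_n})$. As $n\to\infty$, these functions converge in $\HH$ to $z\eta\in\E$. By Theorem \ref{tilted}, $\Xi$ is square integrable on $\ker\Delta$. We may thus pass to the limit, and obtain
$$\pi(z)\,\pi(\eta)\phi=\pi(z\eta)\phi .$$

Now choose $\eta\in\E$ non-negative and non-zero. Then $\pi(\eta)\phi$ is non-negative and non-zero. Both this function and its image under $\pi(z)$ vanish on $O_2$. By Lemma \ref{locality}, $\pi(z)$ is a scalar.
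\end{proof}

\begin{proof}[Proof of Theorem \ref{main left}]
By Lemmas \ref{normal} and \ref{factorial}, the support of $\pi$ is a minimal central projection $z$ of $M$. The function
$$v(g)=\langle\pi(g)\phi,\phi\rangle\,\one_{\ker\Delta}(g)$$
is non-negative and non-zero, and it belongs to $\HH$ by Theorem \ref{tilted}. For compactly supported $f\in\HH$, equation \eqref{pairing} gives
$$\langle zf,v\rangle=\langle\pi(z\lambda(f))\phi,\phi\rangle=\langle\pi(f)\phi,\phi\rangle=\langle f,v\rangle .$$
Hence $zv=v$. By the uniqueness in Theorem \ref{main factor}, $z=z_0$.

Thus $\pi$ and $\lambda|_{z_0L^2(G)}$ are both normal representations of the principal factor on separable Hilbert spaces. That factor is full and of type $\mathrm{III}_\theta$. So the two representations are unitarily equivalent, and they have no irreducible subrepresentation.
\end{proof}

\end{document}
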